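\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sM}{\mathcal M}
\newcommand{\Fb}{\overline F}
\newcommand{\Vs}{V^{\mathrm{sm}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\NS}{\mathrm{NS}}
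\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}

\title{A uniform proof of the orbit parametrizations for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhargava, Ho and Kumar showed that the general orbits of nineteen representations parametrize lattice-polarized K3 surfaces over any field of characteristic $0$. We give a short proof that treats the representations together. One Koszul complex recovers the orbit from the surface, and a dimension count replaces the construction of a tensor from an abstract K3 surface. The N\'eron--Severi lattices are determined by hand, six of them on a single surface. We also say exactly which rational points of the coarse moduli spaces come from rational orbits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

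Many moduli problems in arithmetic become concrete once their objects are matched with the rational orbits of a representation. This has been done for field extensions and rings of small degree \cite{WY,Bh} and for genus one curves with line bundles \cite{BH}. For K3 surfaces with one polarization, the models are the classical complete intersections and those of Mukai \cite{Mu}.

Bhargava, Ho and Kumar \cite{BHK} extended this picture to K3 surfaces polarized by lattices of higher rank, and found the nineteen parametrizations in Table~\ref{tab:main}. Their proof takes the representations in turn. For each, it builds a surface from a tensor, determines its N\'eron--Severi lattice, and then builds a tensor from a surface. The aim of this paper is to prove the whole theorem by one argument.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|c|c|c|c|c|}
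\hline
No.&$G^{\rm ss}$&$V$&$\dim V$&$d$&$\rho$&$\Lambda$\\ \hline
1&$\SL_2$&$\Sym^8(2)\oplus\Sym^{12}(2)$&22&4&2&$U$\\
2&$\SL_2^2$&$\Sym^4(2)\otimes\Sym^4(2)$&25&7&2&$U(2)$\\
3&$\SL_2\times\SL_3$&$\Sym^2(2)\otimes\Sym^3(3)$&30&12&2&$\mathfrak O_9$\\
4&$\SL_3^2$&$3\otimes3\oplus\Sym^2(3)\otimes\Sym^2(3)$&45&27&2&$\mathfrak O_{12}$\\
5&$\SL_2^2\times\SL_4$&$2\otimes2\otimes\Sym^2(4)$&40&22&2&$\mathfrak O_4(2)$\\
6&$\SL_4^3$&$4\otimes4\otimes4$&64&46&2&$\mathfrak O_5(2)$\\
7&$\SL_3^2$&$3\otimes\Sym^2(3)\oplus\Sym^2(3)\otimes3$&36&18&2&$\mathfrak O_{21}$\\
8&$\SL_2^3$&$\Sym^2(2)^{\otimes3}$&27&10&3&$U(2)\oplus\langle-4\rangle$\\
9&$\SL_2^5$&$2\otimes2\otimes2\otimes2\otimes2$&32&16&4&$U(2)\oplus A_2(2)$\\
10&$\SL_2\times\SL_4$&$\Sym^2(2)\otimes\Sym^2(4)$&30&19&9&$U\oplus E_7(2)$\\
11&$\SL_2^4$&$2\otimes2\otimes2\otimes\Sym^2(2)$&24&13&9&$U\oplus E_7(2)$\\
12&$\SL_4^2$&$4\otimes\Sym^2(4)$&40&31&11&$U\oplus E_8(2)\oplus\langle-4\rangle$\\
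13&$\SL_2^3$&$2\otimes\Sym^2(2)\otimes\Sym^2(2)$&18&10&12&$U(4)\oplus E_8\oplus\langle-4\rangle^2$\\
14&$\SL_2^3\times\SL_4$&$2\otimes2\otimes2\otimes4$&32&25&13&$\langle4\rangle\oplus\langle-2\rangle^4\oplus D_4^2$\\
15&$\SL_2^3$&$2\otimes2\otimes\Sym^3(2)$&16&10&14&$U(2)\oplus A_2^3\oplus E_6$\\
16&$\SL_2^2$&$\Sym^2(2)\otimes\Sym^3(2)$&12&7&15&$U\oplus A_2^2\oplus E_6\oplus A_3$\\
17&$\SL_4$&$\Sym^3(4)$&20&16&16&$U(2)\oplus A_2\oplus D_{12}$\\
18&$\SL_2^2$&$2\otimes\Sym^4(2)$&10&7&17&$U\oplus\langle-8\rangle\oplus D_{12}\oplus A_2$\\
19&$\SL_2$&$\Sym^5(2)$&6&4&18&$U\oplus A_4\oplus D_{12}$\\ \hline
\end{tabular}
\medskip
\caption{The representations of \cite{BHK}. The groups $G$ are given in \S\ref{ss:constr}, $d$ is the dimension of the image of $G$ in $\GL(V)$, and $\rho=\rank\Lambda$. In every line, $\dim V-d=20-\rho$.}
\label{tab:main}
\end{table}

\begin{definition}\label{def}
Let $\Lambda$ be an even lattice of signature $(1,\rho-1)$, let $S\subset\Lambda$ be finite, and fix a class $h$ of positive square in the span of $S$. A \emph{$(\Lambda,S)$-polarized K3 surface} over a field $F$ is a K3 surface $X/F$ with a primitive embedding $\phi:\Lambda\to\NS(X_{\Fb})$ such that $\phi(S)$ consists of classes of line bundles on $X$ and $\phi(h)$ is ample. Two such pairs are \emph{equivalent} if an $F$-isomorphism of the surfaces matches the embeddings up to an isometry of $\Lambda$ fixing $S$ pointwise. We write $\sM_{\Lambda,S}$ for the coarse moduli space. An \emph{$F$-point of the moduli problem} is an equivalence class of pairs over $F$.
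\end{definition}

\begin{remark}\label{rem:def}
The wording differs from \cite[Definition 1.1]{BHK} in two places. There, some class in a Weyl chamber is required to be ample. Requiring this of $h$ selects a dense open subset, which does not affect the theorem. Also, $\phi(S)$ is there only required to be Galois invariant, although the proofs take sections of the corresponding line bundles over $F$. The line bundles are needed: without them the theorem fails over $\R$ (Remark~\ref{rem:brauer}).
\end{remark}

The main theorem of \cite{BHK} is the following.

\begin{theorem}\label{thm:main}
For each line of Table~\ref{tab:main}, let $S\subset\Lambda$ be the set of classes specified in \S\ref{ss:constr}. There are dense open subvarieties $V^\circ\subset V$ and $\sM^\circ\subset\sM_{\Lambda,S}$, defined over $\Q$ and with $V^\circ$ stable under $G$, with the following property. For every field $F$ of characteristic $0$, the construction $A\mapsto X_A$ of \S\ref{ss:constr} is a bijection from the $G(F)$-orbits on $V^\circ(F)$ to the $F$-points of the moduli problem that lie over $\sM^\circ$.
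\end{theorem}

\begin{corollary}
Each of these spaces $\sM_{\Lambda,S}$ is unirational over $\Q$.
\end{corollary}

Proposition~\ref{prop:coarse} gives the corresponding statement for the $F$-points of the variety $\sM^\circ$ itself.

The proof rests on three observations. First, it is unnecessary to construct a tensor from an abstract K3 surface. If $X_A$ determines the orbit of $A$, then the equality $\dim V-d=20-\rho$ shows that a general surface is some $X_A$ over $\Fb$, and linear algebra descends $A$ to $F$. This removes the vanishing theorems on $X$ and the separate converse for each kind of symmetry. Second, in lines 3--19 the surface $X_A$ is the zero locus of a section of a globally generated vector bundle. Bertini's theorem then gives smoothness, with no numerical examples, and the Koszul complex recovers $A$. Third, the lattices of the six symmetric subspaces of $2^{\otimes5}$ are visibly primitive in the largest of them, and the largest has no even overlattice. This replaces six saturation arguments, some of which used Mordell--Weil lattices. We also identify each lattice with its entry in Table~\ref{tab:main} and check that it embeds uniquely in the K3 lattice; these verifications are omitted in \cite{BHK}.

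The surfaces, the curves on them (including the $24$ lines of \S\ref{sec:pent}) and the list of lattices all come from \cite{BHK}, but we use none of the results proved there. Counting parameters to show that a projective model is general is an old method; it is used in \cite{Mu}, and irreducibility of the moduli space plays a supporting role in \cite[\S4]{BHK}. Our use of the Koszul complex is a variant of the standard theory of determinantal representations \cite{Be00}. Treating divisible sets of nodes as a binary code goes back to Nikulin \cite{Ni75} and Beauville \cite{Be80}. The lattices of lines 10, 12 and 17 were studied before \cite{BHK}; see \cite{GS}, \cite{Co} and \cite{DK,DvG}, respectively.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:prelim} collects the general facts we use. In \S\ref{sec:tensors} we construct the surfaces and recover the orbits from them. The lattices are computed in \S\S\ref{sec:low}--\ref{sec:pent}, and the proof is completed in \S\ref{sec:moduli}.

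\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}

For an even nondegenerate lattice $N$, let $\disc N$ be the order of $N^*/N$, and let $q_N:N^*/N\to\Q/2\Z$ be the discriminant form. Let $\ell_p(N)$ be the least number of generators of the $p$-part of $N^*/N$, and put $\ell(N)=\max_p\ell_p(N)$. We write $[t]$ for the cyclic form with value $t$ on a generator, and $\mathfrak v$ for the form on $(\Z/2)^2$ with value $1$ on each nonzero element. Both $D_4$ and $D_{12}$ have discriminant form $\mathfrak v$.

\begin{theorem}[Nikulin {\cite[Corollary 1.13.3, Theorem 1.14.4]{Ni}}]\label{thm:nik}
Let $N$ be an even lattice of signature $(1,\rho-1)$, with $2\le\rho\le18$.
\begin{enumerate}
\item[(a)] If $\ell(N)\le\rho-2$, then $N$ is determined by its signature and $q_N$.
\item[(b)] Suppose that $\ell_p(N)\le20-\rho$ for all odd $p$, and that either $\ell_2(N)\le20-\rho$, or $\ell_2(N)=22-\rho$ and $\mathfrak v$ is an orthogonal summand of $q_N$. Then any two primitive embeddings of $N$ in the K3 lattice $U^3\oplus E_8^2$ differ by an isometry of the latter.
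\end{enumerate}
\end{theorem}

Part (b) applies to every line of Table~\ref{tab:main}. Indeed $\ell(\Lambda)\le4$ in lines 1--9, and $\ell(\Lambda)=7,7,9,4,9,4,3,4,3,2$ in lines 10--19. Thus $\ell(\Lambda)\le20-\rho$ except in line 14, where $\ell_2(\Lambda)=22-\rho$ and $D_4$ is a summand. Whenever we identify a lattice below by its discriminant form, we are using (a).

\begin{lemma}\label{lem:gauss}
Let $N$ and $N'$ be even lattices of the same signature whose discriminant forms agree away from a prime $p$, and whose $p$-parts both have underlying group $(\Z/p)^a$. If $p=2$, assume that the $2$-parts are both integer-valued or both not. Then $q_N\cong q_{N'}$.
\end{lemma}

\begin{proof}
By Milgram's formula, the normalized Gauss sum of $q_N$ depends only on the signature. It is the product of the Gauss sums of the primary parts, so those of the two $p$-parts agree. A form on $(\Z/p)^a$ is determined by its Gauss sum, together with integrality if $p=2$ \cite[\S\S1.8, 1.11, 3.6]{Ni}.
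\end{proof}

\begin{lemma}\label{lem:length}
If $N_0\subset N$ is primitive of corank $c$, then $\ell_p(N)\ge\ell_p(N_0)-c$. If equality holds, every element of order $p$ in $N^*/N$ is represented by $x/p$ with $x\in N_0$.
\end{lemma}

\begin{proof}
The map $x\mapsto x/p$ identifies the radical of $N/pN$ with the $p$-torsion of $N^*/N$. This radical contains the vectors in the radical of $N_0/pN_0$ that are orthogonal to $c$ further basis vectors.
\end{proof}

We also use two elementary rules. If $f\in N$ has $f^2=0$ and $f\cdot e=1$ for some $e\in N$, then $N\cong U\oplus(f^\perp/\Z f)$. If $N$ is generated by $N_0$ and $c$ vectors whose projections to $N_0^\perp\otimes\Q$ have nonsingular Gram matrix $B$, then
\begin{equation}\label{eq:disc}
\rank N=\rank N_0+c,\qquad \disc N=\disc N_0\cdot|\det B|.
\end{equation}

\subsection{K3 surfaces}\label{ss:K3}

We use the standard moduli theory of lattice-polarized K3 surfaces; see \cite{Do96,Be04,Hu}, and \cite{AE,BBV} for careful treatments over $\C$ and over $\Z$. The space $\sM_{\Lambda,S}$ is the quotient of the moduli space of $\Lambda$-polarized surfaces with $h$ ample by the finite group of isometries of $\Lambda$ fixing $S$. It is a normal variety over $\Q$, of pure dimension $20-\rho$. If $\Lambda$ has a unique primitive embedding in the K3 lattice, then $\sM_{\Lambda,S}(\C)$ is a dense open subset of an arithmetic quotient of
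\[
\Omega=\{[\omega]\in\PP(\Lambda^\perp\otimes\C):\omega^2=0,\ \omega\cdot\bar\omega>0\}.
\]
The domain $\Omega$ has two components, exchanged by $\omega\mapsto\bar\omega$. The complex conjugate of a marked surface, with its marking multiplied by $-1$, has the conjugate period. This gives the following well-known fact.

\begin{lemma}\label{lem:conj}
If $\Lambda$ has a unique primitive embedding in the K3 lattice, then $\sM_{\Lambda,S}$ is either irreducible over $\C$, or has two components that are exchanged by complex conjugation.\qed
\end{lemma}

\subsection{Notation and conventions}

All fields have characteristic $0$. Root lattices are negative definite, $U$ is the hyperbolic plane, and $N(m)$ is $N$ with its form multiplied by $m$. The lattice $\mathfrak O_D$ is the quadratic ring of discriminant $D$ with twice its norm form; it is the even binary lattice of determinant $-D$ that represents $2$. We write $\Z\{\dots\}$ for a span. A bundle is \emph{acyclic} if all its cohomology vanishes.

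\section{From tensors to K3 surfaces and back}\label{sec:tensors}

For each line we construct a surface $X_A$ with a set $S$ of line bundles, for $A$ in a $G$-stable open set $\Vs\subset V$. The group $G$ acts on the resulting family. An isomorphism \emph{respects $S$} if it matches each of these classes with the corresponding one.

\begin{theorem}\label{thm:torelli}
In each line of Table~\ref{tab:main}, the following hold.
\begin{enumerate}
\item[(a)] The set $\Vs$ is nonempty, and $X_A$ is a K3 surface for $A\in\Vs$.
\item[(b)] For $A,A'\in\Vs(F)$, every $F$-isomorphism $X_A\to X_{A'}$ respecting $S$ is induced by some $g\in G(F)$ with $gA=A'$. In lines 3--19, $g$ is unique.
\item[(c)] Let $X$ be a surface over $F$ with line bundles indexed by $S$. If $X$ is isomorphic over $\Fb$ to some $X_A$, respecting $S$, then it is isomorphic over $F$ to some $X_{A'}$ with $A'\in\Vs(F)$, respecting $S$.
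\end{enumerate}
\end{theorem}

\subsection{Construction of K3 surfaces}\label{ss:constr}

In line 1, $A=(a,b)$ gives the Weierstrass fibration $y^2=x^3+ax+b$ over $\PP^1$. The set $S$ consists of the fibre $L_1$ and the zero section $O$, and $h=3L_1+O$. In line 2, $X_A$ is the double cover $y^2=A$ of $\PP^1\times\PP^1$, the set $S$ consists of the pullbacks $L_1,L_2$ of the rulings, and $h=L_1+L_2$. We take $G=\Gm\times\GL_2$ and $G=\Gm\times\GL_2^2$, where $\lambda\in\Gm$ acts by $(x,y,a,b)\mapsto(\lambda^2x,\lambda^3y,\lambda^4a,\lambda^6b)$ and by $(y,A)\mapsto(\lambda y,\lambda^2A)$. The set $\Vs$ is the locus where $X_A$ is smooth.

In these two lines Theorem~\ref{thm:torelli} is classical. The pencils $|L_i|$ give the map to the base, over $F$ and uniquely up to the factors $\GL_2(F)$. In line 1 the zero section is the only curve in its class, and a Weierstrass equation exists over $F$ and is unique up to $\lambda\in F^\times$. In line 2 the trace-zero part of the direct image of $\sO_X$ is $\sO(-2,-2)$, which determines $y$ up to $\lambda\in F^\times$.

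In all other lines, $A$ is a section of a bundle $\sF$ of rank $r$ on a product $Z$ of projective spaces, with $\dim Z=r+2$ and $\det\sF=\omega_Z^{-1}$. The surface $X_A$ is its zero scheme. The set $S$ consists of the hyperplane classes $L_1,L_2,\dots$ of the factors of $Z$, and $h$ is their sum.

In lines 4 and 7 we take $Z=\PP^2\times\PP^2$, with $\sF=\sO(1,1)\oplus\sO(2,2)$ and $\sF=\sO(1,2)\oplus\sO(2,1)$. Otherwise $Z=Y\times\PP^{r-1}$ and $\sF=\sE\boxtimes\sO(1)$, as follows.
\[
\begin{array}{l|l|l}
\text{lines}&Y&\sE\\ \hline
3&\PP^1\times\PP^2&\sO(2,3)\\
8&(\PP^1)^3&\sO(2,2,2)\\
5,\,10&\PP^3&\sO(2)^{\oplus2}\\
6,\,12,\,17&\PP^3&\sO(1)^{\oplus4}\\
9,\,11,\,13,\,15,\,16,\,18,\,19&(\PP^1)^3&\sO(1,1,1)^{\oplus2}\\
14&(\PP^1)^3&J
\end{array}
\]
Here $J$ is the bundle of first-order jets of $\sO(1,1,1)$. It is filtered by $\sO(1,1,1)$, $\sO(-1,1,1)$, $\sO(1,-1,1)$ and $\sO(1,1,-1)$, and its sections are the jets of trilinear forms. So in line 14, $A$ is a linear family $(A_u)_{u\in\PP^3}$ of trilinear forms, and $X_A=\{(p,u):A_u\text{ is singular at }p\}$.

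In lines 3--9 and 14 we have $V=H^0(Z,\sF)$. In lines 5, 6 and 9 a section is a form $A(x_1,\dots,x_n)$ with $n=3,3,5$, linear in each vector variable except that it is quadratic in $x_1$ in line 5. Then
\[
X_A=\{(x_1,\dots,x_{n-1}):A(x_1,\dots,x_{n-1},\,\cdot\,)=0\}.
\]
In the remaining \emph{symmetric lines}, $V$ consists of the forms that are invariant under the following permutations of the variables.
\[
\begin{array}{c|c|c|c|c|c|c|c}
10,\,12&17&11&13&15&16&18&19\\ \hline
(23)&S_3&(45)&(12),(45)&(34),(45)&(12),(34),(45)&(23),(34),(45)&S_5
\end{array}
\]

The group $G$ is the image in $\GL(V)$ of the product of $\Gm$, acting by scaling, and one group $\GL_m$ for each factor $\SL_m$ of $G^{\rm ss}$. In line 4 we also adjoin the maps $(A',A'')\mapsto(A',A''+BA')$, with $B$ of bidegree $(1,1)$. The set $\Vs$ is the locus where $X_A$ is a smooth surface. In the symmetric lines we require the same of the surfaces obtained by leaving any other linear variable free in place of $x_n$.

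\begin{lemma}\label{lem:koszul}
In lines 3--19, the set $\Vs$ is nonempty. For $A\in\Vs$:
\begin{enumerate}
\item[(a)] $X_A$ is a K3 surface;
\item[(b)] the restrictions $H^0(Z,L_i)\to H^0(X_A,L_i)$ are isomorphisms;
\item[(c)] every section of $\sF$ vanishing on $X_A$ is $\alpha A$ for a unique $\alpha\in\End\sF$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $V$ generates $\sF$ at every point. This is clear when $V=H^0(\sF)$. In a symmetric line it says that, for nonzero vectors $x_1,\dots,x_n$, some $A\in V$ has $A(x_1,\dots,x_n)\neq0$. That holds because a product of nonzero elements of a polynomial ring is nonzero. So $\Vs\ne\emptyset$ by Bertini's theorem.

Consider the Koszul resolution
\[
0\to\omega_Z={\textstyle\bigwedge^r}\sF^\vee\to\dots\to\sF^\vee\to\sO_Z\to\sO_{X_A}\to0 .
\]
We claim that the following bundles are acyclic:
\[
{\textstyle\bigwedge^j}\sF^\vee\ \ (0<j<r),\qquad {\textstyle\bigwedge^j}\sF^\vee\otimes L_i\ \ (0<j\le r),\qquad {\textstyle\bigwedge^j}\sF^\vee\otimes\sF\ \ (1<j\le r).
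\]
Indeed, each is filtered by line bundles whose degree on some factor $\PP^m$ lies in $[-m,-1]$. In lines 4 and 7 this is immediate. In the other lines the factor $\PP^{r-1}$ works, with two exceptions. For $\omega_Z\otimes L_i$, use the $i$th factor. For $\sF^\vee\otimes\sO_{\PP^{r-1}}(1)=\sE^\vee$ with $r>1$, use a factor of $Y$.

The first list gives $h^0(\sO_{X_A})=1$ and $h^1(\sO_{X_A})=0$, so (a) follows by adjunction. The second and third lists give (b) and (c).
\end{proof}

\subsection{Reverse construction}

By Lemma~\ref{lem:koszul}(b), the image of $X_A$ in each factor of $Z$ is irreducible and spans that factor. We repeatedly use the fact that a projective transformation fixing such a set pointwise is the identity.

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
It remains to prove (b) and (c) in lines 3--19.

(b) Suppose first that $V=H^0(\sF)$. By Lemma~\ref{lem:koszul}(b), the isomorphism extends uniquely to projective transformations of the factors of $Z$, defined over $F$. After moving $A$ by $G(F)$, we may therefore assume that it is the identity map $X_A=X_{A'}$. By Lemma~\ref{lem:koszul}(c), applied to both $A$ and $A'$, we have $A'=\alpha A$ for a unique automorphism $\alpha$ of $\sF$. When $\sF$ is a sum of line bundles, $\alpha$ visibly lies in $G(F)$.

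In line 14 we must check that an automorphism $\alpha$ of $J$ is a scalar. It acts on trilinear forms, preserving the space of forms singular at any given point. In affine coordinates $x,y,z$, the only forms singular at $(0,0,0)$, $(\infty,0,0)$ and $(0,\infty,0)$ are the multiples of $xyz$. Hence every product of three linear forms is an eigenvector of $\alpha$. These products form an irreducible spanning set, so $\alpha$ is a scalar.

In a symmetric line, the case just proved gives $A'(x_1,\dots,x_n)=A(g_1x_1,\dots,g_nx_n)$, up to a scalar. We must show that $g_i$ and $g_j$ are proportional whenever the forms are symmetric in $x_i$ and $x_j$. Let $x$ stand for the other variables, and regard $A$ and $A'$ as symmetric matrices $A(x)$ and $A'(x)$. The set $\{(x,y):y\in\ker A'(x)\}$ is a K3 surface, so it is not ruled. Thus $\ker A'(x)$ and $\ker A(gx)$ are one-dimensional at its general point. Since $y$ lies in both the left and the right kernel of $A'(x)$, both $g_iy$ and $g_jy$ lie in $\ker A(gx)$. Therefore $g_j^{-1}g_i$ fixes the image of this surface in the $i$th factor pointwise, and is a scalar.

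(c) Let $f:X_{\Fb}\to X_A\subset Z$ be the given isomorphism. Among the factors of $Z$ on which the same group $\GL_m$ acts, choose one. The corresponding line bundles are defined over $F$. So, after moving $A$ by $G(\Fb)$, the components of $f$ in the chosen factors are defined over $F$.

For $\sigma\in\mathrm{Gal}(\Fb/F)$, part (b) shows that $\sigma(f)\circ f^{-1}:X_A\to X_{\sigma A}$ is induced by an element of $G(\Fb)$. This element acts trivially on the chosen factors, hence on $Z$. Thus $f:X\to Z$ is defined over $F$. The tensors vanishing on $f(X)$ form an $F$-linear subspace of $V$ that meets $\Vs$ over $\Fb$. As $F$ is infinite, this subspace contains some $A'\in\Vs(F)$, and then $f(X)=X_{A'}$.
\end{proof}

\subsection{N\'eron--Severi lattice}\label{ss:generic}

Let $\Lambda_\eta\supset S$ be the N\'eron--Severi lattice of the geometric generic fibre of the family over $\Vs$. We call it the \emph{generic lattice}. For each geometric point $A$, specialization gives a primitive embedding $\phi_A:\Lambda_\eta\to\NS(X_A)$, which is onto for very general complex $A$ \cite[\S3.2]{MP}. Since $\Vs$ is smooth, the images $\Lambda_A$ form a local system, and $\phi_A$ is canonical up to monodromy, which fixes $S$. The action of $g\in G$ carries $\Lambda_A$ to $\Lambda_{gA}$. So the pairs $(X_A,\phi_A)$ define a $G$-invariant morphism over $\Q$,
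\[
\mu:\Vs\to\sM_{\Lambda_\eta,S}.
\]
By Theorem~\ref{thm:torelli}(b), its nonempty geometric fibres are single orbits. Hence
\begin{equation}\label{eq:dim}
20-\rank\Lambda_\eta\ \ge\ \dim\mu(\Vs)\ \ge\ \dim V-d\ =\ 20-\rho .
\end{equation}

\begin{lemma}\label{lem:recognize}
Let $A\in\Vs(\C)$, and let $N\subset H^2(X_A,\Z)$ be a primitive sublattice of rank $\rho$ that remains algebraic under all small deformations of $A$ in $V$. Then $N$ is the generic lattice.
\end{lemma}

\begin{proof}
Some of these deformations are very general, so $N\subset\Lambda_A$. By \eqref{eq:dim}, $\rank\Lambda_A\le\rho$.
\end{proof}

In \S\S\ref{sec:low}--\ref{sec:pent} we work over $\C$, and exhibit such an $N$ in each line.

\section{The cases of low Picard number}\label{sec:low}

\begin{theorem}\label{thm:low}
In lines 1--9, the generic lattice is spanned by $S$ and is the lattice of Table~\ref{tab:main}.
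\end{theorem}

\begin{proof}
In line 1 the span is $U$, which is unimodular and hence primitive. In line 2 it is $U(2)$. A proper even overlattice would contain some $L_i/2$. Riemann--Roch would then give $h^0(L_i/2)\ge2$ and $h^0(L_i)\ge3$, whereas $h^0(L_i)=2$.

In lines 3--9, $X_A$ is a complete intersection of ample divisors in $Z$, so the span is primitive by the Lefschetz hyperplane theorem. In lines 3--7,
\[
(L_1^2,\ L_1\cdot L_2,\ L_2^2)=(0,3,2),\ (2,4,2),\ (4,4,0),\ (4,6,4),\ (2,5,2),
\]
as required. In lines 8 and 9, $L_i^2=0$ and $L_i\cdot L_j=2$ for $i\ne j$. The classes $L_1,L_2$ span $U(2)$, and the classes $L_i-L_1-L_2$ with $i\ge3$ span its orthogonal complement, which is $\langle-4\rangle$ or $A_2(2)$. Now apply Lemma~\ref{lem:recognize}.
\end{proof}

\section{Nodal quartics: $\Sym^2(2)\otimes\Sym^2(4)$, $4\otimes\Sym^2(4)$ and $2\otimes2\otimes2\otimes4$}\label{sec:nodal}

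In lines 10, 12 and 14, the space $Z$ has a factor $\PP^3$. Let $H$ be its hyperplane class: $H=L_1$ in lines 10 and 12, where we also write $L=L_2$, and $H=L_4$ in line 14. Let $X=X_A$ with $A$ general.

\begin{theorem}\label{thm:nodal}
In lines 10, 12 and 14, the generic lattice is spanned by $S$ and the curves contracted by $X\to\PP^3$, and is the lattice of Table~\ref{tab:main}.
\end{theorem}

\subsection{Singularities and exceptional divisors}

We show that $X\to\PP^3$ contracts $n=8,10,12$ disjoint smooth rational curves $C_k$, respectively, and is injective elsewhere.

In lines 10 and 12, the fibre over $x_1$ is the projectivized kernel of the symmetric matrix $A(x_1,\cdot,\cdot)$. In line 10 this $2\times2$ matrix vanishes at the $8$ common zeros of three quadrics. In the $\PP^9$ of symmetric $4\times4$ matrices, those of rank at most $2$ form a variety of dimension $6$ and degree $10$, and those of rank $1$ form a threefold. So in line 12 there are $10$ points of corank $2$, and none of higher corank. In both cases the $C_k$ are lines, with $L\cdot C_k=1$.

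In line 14, the fibre over $u$ is the singular locus of $A_u$. A trilinear form singular at the origin is $\alpha yz+\beta xz+\gamma xy+\delta xyz$. It has no other singular point if $\alpha\beta\gamma\ne0$, and it has a linear factor otherwise. The forms with a linear factor in the $i$th variable make up a Segre variety $\PP^1\times\PP^3\subset\PP^7$ of degree $4$. A general $\PP^3$ meets it in four forms, each the product of a linear form and a nondegenerate bilinear form, and so singular along a smooth conic. Index these conics by $I_1=\{1,\dots,4\}$, $I_2=\{5,\dots,8\}$ and $I_3=\{9,\dots,12\}$. Then $L_i\cdot C_k$ is $0$ for $k\in I_i$ and $1$ otherwise. The filtration of $J$ gives
\[
c(J)=1+2\textstyle\sum L_i+4\sum_{i<j}L_iL_j+4L_1L_2L_3,
\]
and $[X]=c_1(J)H^3+c_2(J)H^2+c_3(J)H$, so $H^2=H\cdot L_i=4$ on $X$. Also, four general sections of the globally generated bundle $J$ have corank at most $1$ everywhere on the threefold $Y$. Hence $X\to Y$ is finite, and $L_1+L_2+L_3$ is ample on $X$.

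In the three lines we have, respectively,
\begin{equation}\label{eq:nodal}
2L=2H-\sum_kC_k,\qquad 2L=3H-\sum_kC_k,\qquad 2L_i=2H-\sum_{k\notin I_i}C_k .
\end{equation}
In each case the difference of the two sides is orthogonal to $H$ and has square $0$, so it vanishes by the Hodge index theorem.

\subsection{N\'eron--Severi lattice}

\begin{proof}[Proof of Theorem~\ref{thm:nodal}]
Let $N$ be the span of $S$ and the $C_k$. By \eqref{eq:nodal} it has rank $n+1=\rho$. Let $D$ lie in its saturation. Pairing with $H$ and the $C_k$ shows that $D\in\frac14\Z H+\sum\frac12\Z C_k$. Since $D^2$ is even, modulo $N$ we may take
\[
D=\tfrac12\Bigl(\epsilon H-\sum_{k\in I}C_k\Bigr),\qquad\epsilon\in\{0,1\},\qquad|I|\equiv2\epsilon\pmod4 .
\]
If $|I|=4$, then $D^2=-2$ and $D\cdot H=0$. One of $\pm D$ is then effective and supported on the $C_k$, which is impossible. If $|I|=2$, then $D^2=0$ and $D\cdot H=2$. Then $h^0(D)\ge2$, so $X$ is covered by curves mapping birationally to lines or conics. This too is impossible.

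In lines 10 and 12, adding $L$ replaces $I$ by its complement. So we may assume $|I|\le4$, and then $D=0$.

In line 14, the integrality of the $D\cdot L_i$ shows that the three numbers $|I\cap I_i|$ have the same parity, so they are even. Adding the $L_i$ complements $I$ within any two of the three sets $I_i$. We thereby reduce to $|I|\le4$, or to $|I\cap I_i|=2$ for all $i$. In the latter case $D^2=-2$ and $D\cdot(L_1+L_2+L_3)=0$, contradicting ampleness. Thus $N$ is primitive, and Lemma~\ref{lem:recognize} applies. It remains to identify $N$.

\emph{Line 10.} A basis of $N$ is $L,H,C_1,\dots,C_7$. We have $L^2=0$ and $L\cdot C_1=1$. The lattice $L^\perp/\Z L$ has the basis
\[
H-C_1-C_2-C_3-C_4,\qquad C_k-C_{k+1}\quad(1\le k\le6),
\]
which is a Dynkin basis of $E_7(2)$.

\emph{Line 12.} Put $f=L-C_{10}$, so that $f^2=0$ and $f\cdot C_1=1$. A basis of $N$ is $f,H,C_{10},C_1,\dots,C_8$. The lattice $f^\perp/\Z f$ has the basis
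\[
H-2C_{10};\qquad H-C_{10}-C_1-C_2-C_3,\qquad C_k-C_{k+1}\quad(1\le k\le7),
\]
and is therefore $\langle-4\rangle\oplus E_8(2)$.

\emph{Line 14.} Here $N=\langle4\rangle\oplus K$, where $K=\Z\{C_k,H-L_i\}$ contains $\langle-2\rangle^{12}$ with index $4$. Hence $K^*/K\cong(\Z/2)^8$. The vector $\frac12(C_1+C_5+C_9)\in K^*$ has square $-\frac32$. By Lemma~\ref{lem:gauss}, $K$ has the discriminant form of $\langle-2\rangle^4\oplus D_4^2$.
\end{proof}

\section{Triply symmetric Rubik's revenge: $\Sym^3(4)$}\label{sec:hessian}

\begin{theorem}\label{thm:hessian}
In line 17, the generic lattice is $U(2)\oplus A_2\oplus D_{12}$.
\end{theorem}

\begin{proof}
By Sylvester's pentahedral theorem \cite[\S9.4]{Do12}, a general $A$ is $\sum_{i=1}^5\kappa_il_i^{\otimes3}$, where the $\kappa_i$ are nonzero, $\sum l_i=0$, and any four of the linear forms $l_i$ are independent. So $X_A$ is the set of $(x,y)\in\PP^3\times\PP^3$ for which $\kappa_il_i(x)l_i(y)$ is independent of $i$. For each pair $I\subset\{1,\dots,5\}$, it contains the line
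\[
C_I=\{l_k(x)=0\text{ for }k\notin I,\quad l_i(y)=0\text{ for }i\in I\},
\]
and the line $T_I$ obtained by exchanging $x$ and $y$. The $T_I$ are disjoint and have $H\cdot T_I=1$. The number $T_I\cdot C_{I'}$ is $1$ if $I\cap I'=\emptyset$, and $0$ otherwise.

The $C_I$ lie over the points where $A(x,\cdot,\cdot)$ has rank at most $2$. There are exactly ten such points, so they are simple and persist when $A$ is deformed in line 12. By Theorem~\ref{thm:nodal}, $N_0=\Z\{L_1,L_2,C_I\}$ is primitive and isomorphic to $U\oplus E_8(2)\oplus\langle-4\rangle$.

Let $N=N_0+\Z\{T_{12},T_{23},T_{34},T_{45},T_{51}\}$. The projection of $T_I$ orthogonal to $N_0$ is
\[
\overline T_I=T_I-\tfrac14H+\tfrac12\sum_{I'\cap I=\emptyset}C_{I'} .
\]
The five projections have the circulant Gram matrix with first row $\frac14(-3,1,-1,-1,1)$. Its eigenvalues are $-\frac34$ and, twice each, $\frac14(-3\pm\sqrt5)$, so its determinant is $-\frac3{64}$. By \eqref{eq:disc}, $N$ has rank $16$ and discriminant $48$.

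By Lemma~\ref{lem:length}, the saturation of $N$ has $\ell_2\ge9-5=4$, so its discriminant is divisible by $16$. Hence $N$ is primitive, and is the generic lattice by Lemma~\ref{lem:recognize}. The $2$-part of $N^*/N$ is $(\Z/2)^4$. By the equality case of Lemma~\ref{lem:length}, it is represented by vectors in $N_0^*\cap\frac12N_0$, and these have integral square. The $3$-part is generated by $\frac43\sum\overline T_{i,i+1}$, of square $-\frac{20}3\equiv-\frac23$, so it is $q_{A_2}$. Lemma~\ref{lem:gauss} with $p=2$ finishes the proof.
\end{proof}

\section{Symmetric penteracts}\label{sec:pent}

\begin{theorem}\label{thm:pent}
For $n=11,13,15,16,18,19$, the generic lattice of line $n$ is the lattice $\Lambda_n$ of \eqref{eq:lattices} below, and is the lattice of Table~\ref{tab:main}.
\end{theorem}

All six computations take place on one surface, attached to a binary quintic.

\subsection{Twenty-four lines}

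By Sylvester's theorem \cite[\S1.5]{Do12}, a general binary quintic is $A=\sum_u\kappa_ul_u^{\otimes5}$. Here $u$ runs over three distinct points $a,b,c\in\PP^1$, the linear form $l_u$ vanishes at $u$, the $\kappa_u$ are nonzero, and $l_a+l_b+l_c=0$. This $A$ lies in $\Vs$ for all six lines. The surface $X=X_A\subset(\PP^1)^4$ is
\[
\kappa_a\prod_{i=1}^4l_a(x_i)=\kappa_b\prod_{i=1}^4l_b(x_i)=\kappa_c\prod_{i=1}^4l_c(x_i).
\]
It contains $24$ lines, one for each ordering of the symbols $a,b,c,*$, where $*$ marks the free coordinate. Two lines meet, with intersection number $1$, exactly when one word is obtained from the other by exchanging $*$ with a letter. A line has degree $1$ against $L_i$ if its $*$ is in position $i$, and degree $0$ otherwise. The fibre $x_i=u$ has degree $6$ against $h$, so
\begin{equation}\label{eq:hex}
L_i=\text{the sum of the six lines with $u$ in position $i$},\qquad u\in\{a,b,c\}.
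\end{equation}
For $\{u,v,w\}=\{a,b,c\}$, put
\begin{gather*}
P_{uv}=(u,v,w,*),\qquad Q_{uv}=(u,v,*,w),\qquad C_{vw}=(u,*,v,w)+(*,u,v,w),\\
R_a=(a,*,b,c),\qquad R_b=(b,*,c,a),\qquad R_c=(c,*,a,b),\qquad T=(*,a,b,c).
\end{gather*}
Thus $C_{bc}=R_a+T$. Define
\begin{equation}\label{eq:lattices}
\begin{aligned}
\Lambda_{11}&=\Z\{L_i,P_{uv}\},&\Lambda_{15}&=\Lambda_{11}+\Z\{Q_{uv}\},&\Lambda_{18}&=\Lambda_{15}+\Z\{R_a,R_b,R_c\},\\
\Lambda_{13}&=\Lambda_{11}+\Z\{C_{vw}\},&\Lambda_{16}&=\Lambda_{15}+\Z C_{bc},&\Lambda_{19}&=\Lambda_{18}+\Z T.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:persist}
The lattice $\Lambda_n$ remains algebraic under small deformations of $A$ in line $n$.
\end{lemma}

\begin{proof}
A tensor symmetric in two variables is a symmetric $2\times2$ matrix whose three entries are trilinear forms in the other variables. For $A$, these entries vanish together exactly at the six orderings of $(a,b,c)$, because the $l_u^2$ are linearly independent. Six is the B\'ezout number, so these zeros are simple and persist in any deformation with the same symmetry.

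For the symmetry $(i5)$, each zero gives a line on the surface along which $x_i$ is free. So the six lines with $*$ in position $i$ deform. For the symmetry $(12)$, each zero $(x_3,x_4,x_5)$ gives a point $(x_3,x_4)$ over which the two equations of the surface reduce to one, of bidegree $(1,1)$. On $X$ the resulting curves are the $C_{vw}$, so these deform too.
\end{proof}

We need some consequences of \eqref{eq:hex}. Summing over $u$ expresses $3L_i$ as the sum of the lines whose $*$ is not in position $i$. It follows that
\begin{equation}\label{eq:PQ}
\sum P_{uv}=L_1+L_2+L_3-2L_4,\qquad\sum Q_{uv}=L_1+L_2+L_4-2L_3 .
\end{equation}
The fibres $x_3=v$ and $x_4=w$ give
\begin{equation}\label{eq:squares}
L_3=P_{uw}+P_{wu}+C_{vw}+C_{vu},\qquad L_4=Q_{uv}+Q_{vu}+C_{vw}+C_{uw}.
\end{equation}
In particular, all the $C_{vw}$ agree up to sign modulo $\Lambda_{15}$, so $\Lambda_{13}\subset\Lambda_{16}$.

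\subsection{N\'eron--Severi lattices}

\begin{proposition}\label{prop:pent}
Each $\Lambda_n$ is isomorphic to the lattice in line $n$ of Table~\ref{tab:main}.
\end{proposition}

\begin{proof}
\emph{Line 11.} Number the $P_{uv}$ from $1$ to $6$. By \eqref{eq:PQ}, $\Lambda_{11}$ is generated by $L_1,L_2,L_4$ and the $P_k$. We have $L_4^2=0$ and $L_4\cdot P_1=1$. The lattice $L_4^\perp/\Z L_4$ is generated by
\[
L_2-L_1,\qquad L_1-P_1-P_2,\qquad P_k-P_{k+1}\quad(1\le k\le5),
\]
a Dynkin basis of $E_7(2)$. In particular $\disc\Lambda_{11}=256$.

\emph{Line 13.} Write the three expressions for $L_3$ in \eqref{eq:squares} as $P_j+P_j'+C_j+C_j'$, with $j\in\Z/3$. Each of $P_j,P_j'$ meets each of $C_j,C_j'$ once, and there are no other intersections among these twelve $(-2)$-classes. The $C_j$ have degrees $1,1,0,0$ against $L_1,\dots,L_4$.

The lattice $\Lambda_{13}$ is generated by $\Lambda_{11}$ and $C_1,C_2,C_3$. Their projections orthogonal to $\Lambda_{11}$ are $\frac12(C_j-C_j')$, which are mutually orthogonal and of square $-1$. So $\Lambda_{13}$ has rank $12$ and discriminant $256$. Put
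\[
y_j=L_1-L_2+P_j-P_j'+2C_j,\qquad z=L_1-L_2+2(L_4+C_1+C_2+C_3).
\]
Their products with the generators are
\[
\begin{array}{c|ccccccc}
&L_1&L_2&L_3&L_4&P_k&P_k'&C_k\\ \hline
y_j&0&4&0&0&0&4\delta_{jk}&-4\delta_{jk}\\
z&8&12&4&0&4&4&-4
\end{array}
\]
so $y_j/4$ and $z/4$ lie in $\Lambda_{13}^*$. We find $y_j^2=-16$, $y_j\cdot y_k=-4$ for $j\neq k$, $y_j\cdot z=-12$ and $z^2=-28$. Hence $z/4$ and the three vectors $(y_j+2y_{j+1}+z)/4$ have integral products with one another, and have squares $-\frac74$ and $-\frac{49}4$. The discriminant form is therefore $[\frac14]\oplus[-\frac14]^3$. This is the form of $\langle4\rangle\oplus\langle-4\rangle^3\cong U(4)\oplus\langle-4\rangle^2$.

\emph{Line 15.} The pairs $P_{uv},Q_{uv}$ span $A_2^6$, and \eqref{eq:PQ} gives
\[
L_1+L_2-L_4=\tfrac13\sum(2P_{uv}+Q_{uv}),\qquad L_1+L_2-L_3=\tfrac13\sum(P_{uv}+2Q_{uv}).
\]
Thus $\Lambda_{15}=\Z\{L_1,L_2\}\oplus K=U(2)\oplus K$, where $K$ contains $A_2^6$ with index $3$. So $K^*/K\cong(\Z/3)^4$, and Lemma~\ref{lem:gauss} shows that $K$ has the discriminant form of $A_2^3\oplus E_6$.

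\emph{Lines 16, 18 and 19.} Let a bar denote projection orthogonal to $K$. Among the $P$'s and $Q$'s, the lines $R_a,R_b,R_c,T$ meet, respectively,
\[
P_{ac},Q_{ab};\qquad P_{ba},Q_{bc};\qquad P_{cb},Q_{ca};\qquad P_{ca},Q_{ba}.
\]
Among themselves, only $R_a$ and $T$ meet. The inverse Gram matrix of $A_2$ is $-\frac13\bigl(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\bigr)$, so the Gram matrix of $L_1,L_2,\overline R_a,\overline R_b,\overline R_c,\overline T$ is
\[
\begin{pmatrix}
0&2&0&0&0&1\\
2&0&1&1&1&0\\
0&1&-2/3&0&0&1\\
0&1&0&-2/3&0&1/3\\
0&1&0&0&-2/3&1/3\\
1&0&1&1/3&1/3&-2/3
\end{pmatrix}.
\]
Put $r_u=\overline R_u-\frac12L_1$ and $t=\overline T-\frac12L_2$. These four vectors are orthogonal to $L_1$ and $L_2$, and have square $-\frac23$. The $r_u$ are mutually orthogonal, and $t\cdot r_u=\frac12,-\frac16,-\frac16$ for $u=a,b,c$. So the part of $t$ orthogonal to the $r_u$ has square $-\frac5{24}$, and $(r_a+t)^2=-\frac13$. Since $\disc\Lambda_{15}=324$, formula \eqref{eq:disc} shows that $\Lambda_{16},\Lambda_{18},\Lambda_{19}$ have ranks $15,17,18$ and discriminants
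\[
324\cdot\tfrac13=108,\qquad324\cdot\tfrac8{27}=96,\qquad96\cdot\tfrac5{24}=20 .
\]

As $\disc K$ is odd, the $2$-parts of their discriminant forms can be read from the matrix above, working over $\Z_2$. In each case we list vectors of the dual lattice over $\Z_2$, with their squares modulo $2\Z_2$.
\begin{itemize}
\item For $\Lambda_{19}$, the three vectors $\frac12(r_u-r_v)$ have square $-\frac13\equiv1$. The $2$-part is $\mathfrak v$.
\item For $\Lambda_{18}$, we have these vectors and the orthogonal vector $\frac14(r_a+r_b+r_c)+\frac12L_2$, of square $-\frac18$. The $2$-part is $\mathfrak v\oplus[-\frac18]$.
\item For $\Lambda_{16}$, the vector $\frac14(L_1-L_2-2\overline C_{bc})$ has square $-\frac1{12}\equiv-\frac34$. The $2$-part is $[-\frac34]=q_{A_3}$.
\end{itemize}
The odd parts are $\Z/5$, $\Z/3$ and $(\Z/3)^3$, respectively; for the last, Lemma~\ref{lem:length} gives $\ell_3(\Lambda_{16})\ge\ell_3(\Lambda_{15})-1=3$. In each case Lemma~\ref{lem:gauss} gives the discriminant form of the lattice in the table.
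\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pent}]
The discriminant form of $\Lambda_{19}$ is the sum of $\mathfrak v$ and a form on $\Z/5$, so it has no nonzero isotropic element. Thus $\Lambda_{19}$ has no proper even overlattice, and is primitive in $H^2(X,\Z)$. Consider the inclusions
\[
\Lambda_{11}\subset\Lambda_{15}\subset\Lambda_{18}\subset\Lambda_{19},\qquad\Lambda_{13}\subset\Lambda_{16}\subset\Lambda_{19}.
\]
In the first chain we adjoin five of the $Q_{uv}$, by \eqref{eq:PQ}, then the three $R_u$, then $T$. In the second we adjoin $Q_{ab},Q_{bc},Q_{ca}$, by \eqref{eq:squares}, and then the three $R_u$. At each step the number of new generators equals the increase in rank, so the quotient is free. Hence every $\Lambda_n$ is primitive. The theorem follows from Lemmas~\ref{lem:recognize} and~\ref{lem:persist} and Proposition~\ref{prop:pent}.
\end{proof}

\section{Moduli problem}\label{sec:moduli}

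\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:low}, \ref{thm:nodal}, \ref{thm:hessian} and~\ref{thm:pent}, the generic lattice is the lattice $\Lambda$ of Table~\ref{tab:main}. So equality holds in \eqref{eq:dim}, and $\mu(\Vs)$ is dense in a geometric component of $\sM_{\Lambda,S}$. Since $\mu$ is defined over $\Q$, this component is stable under complex conjugation. By Theorem~\ref{thm:nik}(b) and Lemma~\ref{lem:conj}, it is all of $\sM_{\Lambda,S}$. Choose a dense open subvariety $\sM^\circ$, defined over $\Q$, inside the image of $\mu$, and let $V^\circ=\mu^{-1}(\sM^\circ)$.

The map $A\mapsto(X_A,\phi_A)$ is well defined on $G(F)$-orbits by \S\ref{ss:generic}. It is injective on orbits by Theorem~\ref{thm:torelli}(b).

For surjectivity, let $(X,\phi)$ be a pair over $F$ lying over $\sM^\circ$. There is an equivalence $f:X_{\Fb}\to X_A$ with $A\in V^\circ(\Fb)$. Theorem~\ref{thm:torelli}(c) gives an $F$-isomorphism $f':X\to X_{A'}$ respecting $S$, with $A'\in\Vs(F)$. By Theorem~\ref{thm:torelli}(b), $f'\circ f^{-1}$ is induced by an element of $G(\Fb)$. Therefore $A'\in V^\circ(F)$, and $f'$ carries $\phi(\Lambda)$ to $\Lambda_{A'}$. So $f'$ is an equivalence over $F$.
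\end{proof}

\subsection{Rational points of the coarse moduli space}

This subsection is not needed for Theorem~\ref{thm:main}. It compares the $F$-points of the moduli problem with those of the variety $\sM^\circ$. Let $\overline G$ be the image of $G$ in $\GL(V)$; it differs from $G$ only in lines 1 and 2. It maps onto a product of groups $\PGL_m$, one for each factor $\SL_m$ of $G^{\rm ss}$. So a $\overline G$-torsor over $F$ determines one Severi--Brauer variety for each factor.

\begin{proposition}\label{prop:coarse}
After shrinking $\sM^\circ$, the group $\overline G$ acts freely on $V^\circ$, and
\[
\mu:\overline G(F)\backslash V^\circ(F)\to\sM^\circ(F)
\]
is injective. A point $x$ is in the image exactly when the Severi--Brauer varieties of the torsor $\mu^{-1}(x)$ are trivial. In particular, the map is bijective if $\mathrm{Br}(F)=0$.
\end{proposition}

\begin{proof}
The automorphisms of $X_A$ respecting $S$ form a finite unramified group scheme over $\Vs$, so their number is upper semicontinuous. We show that for some $A$ there is only the identity, together with the involution $y\mapsto-y$ in lines 1 and 2. By Theorem~\ref{thm:torelli}(b), and directly in lines 1 and 2, the general stabilizer in $\overline G$ is then trivial.

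For line 9 and its symmetric subspaces, take a general binary quintic. For lines 6, 12 and 17, take a general quaternary cubic. Neither has a nontrivial projective automorphism, so Theorem~\ref{thm:torelli}(b) gives the claim.

In the other lines take $A$ very general. An automorphism is determined by its action on $H^2$, and it acts by a sign on the transcendental lattice, hence by the same sign on $\Lambda^*/\Lambda$ \cite[Ch.~15]{Hu}. If $S$ spans $\Lambda$, the sign can be $-1$ only when $\Lambda^*/\Lambda$ is killed by $2$, that is, in lines 1 and 2. In lines 10 and 14 the automorphism fixes $H/4\in\Lambda^*$, so the sign is $+1$. It permutes the $C_k$, and fixes each $\frac12(C_j+C_k)\in\Lambda^*$ modulo $\Lambda$, where in line 14 we take $j,k$ in the same set $I_i$. No half-sum of two or four of the $C_k$ lies in $\Lambda$. So it preserves every such pair, fixes every $C_k$, and is the identity.

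After shrinking, the fibres of $\mu$ are therefore $\overline G$-torsors, which gives injectivity. The kernel of $\overline G\to\prod\PGL_m$ is a successive extension of copies of $\Gm$ and $\mathbb G_a$, so its $H^1$ vanishes. Hence a $\overline G$-torsor is trivial exactly when its Severi--Brauer varieties are.
\end{proof}

\begin{remark}\label{rem:brauer}
This obstruction cannot be removed by shrinking $\sM^\circ$. In line 8, let $F=\R$ and let $C$ be a conic without real points. The smooth real anticanonical surfaces in $C\times\PP^1\times\PP^1$ carry three Galois-invariant classes $L_i$, and they give a Zariski dense set of real points of $\sM_{\Lambda,S}$. None of these points in $\sM^\circ$ comes from a real tensor. Otherwise the unique complex isomorphism with $X_A$ respecting $S$ would be real, and would identify $C$ with $\PP^1_\R$. This is why Definition~\ref{def} asks for line bundles.
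\end{remark}

\end{document}
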